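# A convergent semiclassical expansion, uniform in time, for spins coupled to the quantized electromagnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amour, Jager and Nourrigat proved that, in the QED model of nuclear magnetic resonance, Wick symbols of evolved observables have an asymptotic expansion in $h$ on bounded time intervals. We show that their series converges in a single symbol class, and that $1/h$ is the sharp time scale for its truncations. We then expand around the Bloch equations with radiative damping. The new series converges geometrically up to times of order $h^{-2}$, uniformly over all coherent states. Under the Fermi golden rule it converges uniformly for all $t\ge0$, for any number of spins at distinct points and any bounded set of classical data. The same holds for large unbounded sets of data, including arbitrarily long pulses.

## 1. Introduction

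### 1.1 The model

Let $\mathfrak h=\{f\in L^2(\mathbb R^3,\mathbb C^3):k\cdot f(k)=0\}$, with inner product antilinear in the first variable. This is the phase space $H^2$ of [1]. Let $\omega=|k|$. On the Fock space over $\mathfrak h$, with vacuum $\Omega$, put $\Phi_h(f)=\sqrt{h/2}\,(a(f)+a^*(f))$. For $\chi\in\mathcal S(\mathbb R)$ and $\hat k=k/|k|$, set
$$B_{mx}(k)=i(2\pi)^{-3/2}\chi(|k|)|k|^{1/2}e^{-ik\cdot x}\,\hat k\times e_m,\qquad E_{mx}=\hat k\times B_{mx}.$$

There are $N$ spins at $x_1,\dots,x_N$, in a constant field $\beta\in\mathbb R^3$. For $a=(\lambda,m)$ write $g_a=B_{mx_\lambda}$ and $\beta_a=\beta_m$, and let $\sigma_a$ be the $m$-th Pauli matrix of spin $\lambda$. The Hamiltonian is
$$H(h)=h\,d\Gamma(\omega)+h\sum_a(\beta_a+\Phi_h(g_a))\otimes\sigma_a .$$

The coherent state at $X\in\mathfrak h$ is $W\Omega$, where $W$ is the Weyl operator with $W^*\Phi_h(f)W=\Phi_h(f)+\operatorname{Re}\langle f,X\rangle$. The evolved Wick symbol of an observable $A$ is the matrix $A(t,X,h)$ defined by
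$$\langle\psi,A(t,X,h)\psi\rangle=\langle\psi_t,A\psi_t\rangle,\qquad \psi_t=e^{-itH(h)/h}(W\Omega\otimes\psi).$$
We take $t\ge0$; negative times are treated symmetrically.

For a spin matrix $S$ and $F\in\mathfrak h$, we write the symbols of $1\otimes S$ and $\Phi_h(F)\otimes S$ as
$$A_S\qquad\text{and}\qquad \operatorname{Re}\langle F,e^{-it\omega}X\rangle\,A_S+A_{F,S}.$$
This covers the observables $\Phi_h(F)\otimes1+1\otimes S$ of [1], with the field normalized as in the applications there. It also covers the photon emission rate $-\sum_a\Phi_h(ig_a)\otimes\sigma_a$.

**Classical motion.** Put
$$b_a(t)=\beta_a+\operatorname{Re}\langle g_a,e^{-it\omega}X\rangle,\qquad H_X(t)=\sum_ab_a(t)\sigma_a .$$
Let $i\dot U=H_XU$ with $U(0)=1$, and write $S(t)=U(t)^{-1}SU(t)$. Then $\sigma_{\lambda m}(t)=\sum_nR^\lambda_{mn}(t)\sigma_{\lambda n}$, where $R^\lambda(t)\in SO(3)$ is the flow of the Bloch equation
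$$\dot f=2b_\lambda(t)\times f,\qquad b_\lambda=(b_{\lambda1},b_{\lambda2},b_{\lambda3}).\tag{1}$$

**Symbol classes.** Let $H'_\xi=H_\xi-H_0$ and $Q_t(\xi)=t\int_0^t\|H'_\xi(s)\|_{HS}^2\,ds$. As in [1], the norm $\|f\|_Q$ of the class $S(H^2,Q)$ is the least $C$ such that
$$\|d^kf(X)(\xi_1,\dots,\xi_k)\|\le C\prod_iQ(\xi_i)^{1/2}\quad\text{for all }k\ge0,\ X,\ \xi_i .$$

**Correlations.** Define
$$\kappa_{F,a}(t)=\tfrac12\langle F,e^{-it\omega}g_a\rangle,\qquad \kappa_{aa'}=\kappa_{g_a,a'},\qquad c_F=2\sum_a|\kappa_{F,a}|,\qquad c=2\sum_ac_{g_a},$$
$$\mu_F(t)=\int_0^tc_F(s)\,ds,\qquad m_j=\int_0^\infty t^jc(t)\,dt .$$
In polar coordinates,
$$\langle B_{mx},e^{-it\omega}B_{ny}\rangle=(2\pi)^{-3}\int_{\mathbb S^2}(\theta\times e_m)\cdot(\theta\times e_n)\,\varphi\big(t-\theta\cdot(x-y)\big)\,d\theta,$$
where $\varphi(t)=\int_0^\infty r^3|\chi(r)|^2e^{-irt}dr$. Four integrations by parts give $\varphi(t)=(6|\chi(0)|^2+o(1))t^{-4}$. Hence $m_0,m_1,m_2<\infty$. The same computation shows that $\mu_F(\infty)$ is bounded uniformly in $x$ for $F=B_{mx},\,iB_{mx},\,E_{mx}$.

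For general $F$, Cauchy–Schwarz on spheres and Plancherel's theorem in $r$ give
$$\|\kappa_{F,a}\|_{L^2(\mathbb R)}\le C\|F\|,\qquad\text{so}\qquad \mu_F(t)\le C\|F\|\sqrt t.\tag{2}$$

The *Fermi golden rule* is the condition
$$\nu:=2|\beta|>0,\qquad\chi(\nu)\ne0.\tag{FGR}$$

### 1.2 Previous results

The main theorem of Amour, Jager and Nourrigat [1, Theorem 1.3] gives an asymptotic expansion $\sum_{j\le M}h^jA^{[j]}+h^{M+1}R^{[M]}$. The coefficients with $j\ge1$ lie in $S(H^2,16^{j+1}Q_t)$, and the remainder lies in $S(H^2,16^{M+5}Q_t)$. The bounds hold for $t$ in compact sets. Recent all-order expansions in other field theories [4] hold below the Ehrenfest time.

For the present model, Amour and Nourrigat [2] obtained a Lindblad approximation with error $O(h)$ for all $t\ge0$. They assume (FGR), one spin and $X=0$. They leave open whether the symbol has a limit as $t\to\infty$.

The problem is also a weak-coupling problem with the time-dependent spin Hamiltonian $H_X(t)$. The closest results of that kind are the following.

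- For time-independent Hamiltonians, Merkli [10] and Ikeuchi–Mori [9] give leading-order approximations uniformly in time. See also the finite-order bound of Pei–Chen [13].
- De Roeck–Kupiainen [7] prove relaxation by a polymer expansion, for a time-independent, nondegenerate atomic Hamiltonian. Their quantitative estimates concern fixed, regular coherent states. Here the amplitude is $X/\sqrt h$, and the spin Hamiltonian is degenerate when $N\ge2$.
- For arbitrary driving, Nathan–Rudner [12] and Mozgunov–Lidar [11] bound the error of the Born–Markov approximation. Agerskov–Nathan [3] extend this to all orders. Their expansion is asymptotic, and they bound the residual in the equation of motion. Their bound at order $n$ involves $m_n$, which here is infinite for $n\ge3$ unless $\chi(0)=0$.

### 1.3 Results

The first two theorems need no assumption on $\beta$, $\chi$ or the $x_\lambda$.

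**Theorem 1 (the original series).** For all $h>0$ and $t\ge0$,
$$A_S=\sum_{j\ge0}h^jA_S^{[j]}(t,X),\qquad A_{F,S}=\sum_{j\ge1}h^jA_{F,S}^{[j]}(t,X),$$
with
$$\|A_S^{[j]}(t,\cdot)\|_{4Q_t}\le\|S\|\frac{(m_0t)^j}{j!},\qquad \|A_{F,S}^{[j+1]}(t,\cdot)\|_{4Q_t}\le\|S\|\,\mu_F(t)\frac{(m_0t)^j}{j!}.$$
The first bound is optimal up to the value of $m_0$. If $N=1$, $\beta=|\beta|e_3$ and (FGR) holds, then for $j\ge1$
$$\lim_{t\to\infty}t^{-j}A^{[j]}_{\sigma_3}(t,0)=\frac{(-\Gamma)^j}{j!}(\sigma_3+1),\qquad\Gamma=\frac{2\nu^3|\chi(\nu)|^2}{3\pi}.\tag{3}$$

By uniqueness of asymptotic expansions, these are the coefficients of [1]. So Theorem 1 contains the main theorem of [1] and extends it to $t\ll1/h$.

To pass this time scale, the leading term must include damping. We use the Bloch–Redfield equation [14]. Its propagator is defined by $\partial_tP(t,s)=hL(t)P(t,s)$ and $P(s,s)=1$, where
$$L(t)\rho=-\sum_{a,a'}\int_0^t\Big[\sigma_a(t),\ \kappa_{aa'}(t-u)\sigma_{a'}(u)\rho-\overline{\kappa_{aa'}(t-u)}\,\rho\,\sigma_{a'}(u)\Big]du.\tag{4}$$
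Section 4 defines coefficients $D^{[j]}(t,X,h)$ by a finite recursion, starting from
$$\operatorname{tr}(D_S^{[0]}\rho)=\operatorname{tr}\big(S(t)P(t,0)\rho\big).$$
Each coefficient is an explicit finite sum of iterated integrals built from $P$, the classical motion and the correlations. The new expansions are
$$A_S=\sum_{j\ge0}h^jD_S^{[j]},\qquad A_{F,S}=\sum_{j\ge1}h^jD_{F,S}^{[j]}.\tag{5}$$

**Theorem 2 (all data, times of order $h^{-2}$).** There is $K=K(m_0,m_1)$ such that, whenever $\varepsilon:=Kh(1+ht)\le\frac12$, the expansions (5) hold for every $X\in\mathfrak h$, and
$$\|h^jD_S^{[j]}\|\le K\|S\|\varepsilon^j,\qquad\|h^jD_{F,S}^{[j+1]}\|\le K\|S\|\mu_F(t)\varepsilon^j .$$

For all times we use a condition on the classical motion alone. Given a bounded interval $I\subset[0,\infty)$, write $\hat f(r)=\int_Ie^{irt}f(t)\,dt$. Call $\mathcal X\subset\mathfrak h$ *radiating* if there are $\delta,\tau_0>0$ such that
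$$\sum_{i=1}^2\int_0^\infty r^3|\chi(r)|^2|\hat f_i(r)|^2dr\ge\delta|I|\tag{6}$$
for all $X\in\mathcal X$, all $\lambda$, all $I$ with $|I|\ge\tau_0$, and all orthonormal pairs $f_1,f_2$ of real solutions of (1).

**Theorem 3 (main theorem: all times).** Let the $x_\lambda$ be distinct and let $\mathcal X$ be radiating. There is $K$ such that the following holds for $0<h\le1/(2K)$, all $X\in\mathcal X$ and all $t\ge0$.

(i) The expansions (5) hold and may be differentiated term by term in $X$. For $j,k\ge0$,
$$\|d^kD_S^{[j]}(\xi_1,\dots,\xi_k)\|\le\|S\|K^{j+k+1}k!\prod_iQ_t(\xi_i)^{1/2},$$
and $D_{F,S}^{[j+1]}$ satisfies the same bound multiplied by $\mu_F(t)$. In particular, for every $M$,
$$\sup_{t\ge0,\ X\in\mathcal X}\Big\|A_S-\sum_{j\le M}h^jD_S^{[j]}\Big\|\le2K\|S\|(Kh)^{M+1}.$$

(ii) The exact dynamics forgets the initial spin state:
$$\|A_S-2^{-N}\operatorname{tr}A_S\|\le K\|S\|(1+ht)^{-1}.$$
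Moreover $A_S(t,X,h)\to\operatorname{tr}(S\rho_h)\,1$ as $t\to\infty$, for a density matrix $\rho_h$ independent of $X\in\mathcal X$.

**Proposition 4.** In both parts, the conditions are imposed for all $\lambda$ and $I$.

(a) Assume (FGR). There is $\epsilon_0>0$ such that, for every $M_0$, the set of $X$ with $\int_I|b_\lambda-\beta|^2\le M_0+\epsilon_0|I|$ is radiating. By (2), **every bounded subset of $\mathfrak h$ is radiating.**

(b) Assume $\chi\neq0$ on $(0,\infty)$. For all $M_0,\delta_0>0$, the set of $X$ with $|b_\lambda|+|\dot b_\lambda|\le M_0$ and $\int_I|b_\lambda|^2\ge\delta_0|I|-M_0$ is radiating.

Part (b) allows pulses of any duration. They need not be weak, slow or periodic. For the electric and magnetic fields and the emission rate, $\mu_F$ is bounded, so their expansions are also uniform in time. Theorem 3(ii) answers the question in [2] for small coupling.

We do not claim that (6) is necessary in general. For one spin, however, (FGR) is necessary for Theorem 3(ii) to hold at $X=0$ (Section 7). All constants may depend on $N$.

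**Method and credit.** The bounds in Theorem 1 combine Hepp's shift [8] with the standard pairing estimate of weak-coupling theory [6, 7]. Resummation into connected diagrams is known from the bold-line and inchworm methods; see [5]. Our first main step applies the classical tree bound of cluster expansions to these diagrams. This gives a time-independent radius of convergence using only $m_0$ and $m_1$.

The second main step proves that the driven equation (4) is contractive. It uses time averaging as in [11]. It also uses the absence of orthogonal invariant subspaces, the criterion found by Wolff, Malz and Trivedi [15] for a fixed dissipator. Our dissipators vary in time, so we give a separate proof.

## 2. The chord expansion

Linear maps on spin matrices carry the norm induced by the trace norm $\|\cdot\|_1$. We write $\|\cdot\|_0$ for the norm of the restriction to traceless matrices.

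Let $V(t,s)$ be the unitary propagator of $\sum_a\Phi_h(e^{it\omega}g_a)\otimes\sigma_a(t)$. On $\Omega\otimes\psi$ it is given by its Dyson series. The $n$-th term has at most $n$ photons and norm at most $(C\sqrt h\,(t-s))^n\|\psi\|/\sqrt{n!}$. So the series converges absolutely, also after a field operator is applied. The interaction picture and the shift by $W$ give
$$\psi_t=e^{-it\,d\Gamma(\omega)}\,W\,U(t)\,V(t,0)(\Omega\otimes\psi).$$
Indeed, for $X\in D(\omega)$ both sides solve the same Schrödinger equation, and both are continuous in $X$.

With $P_\Omega=|\Omega\rangle\langle\Omega|$ and $V=V(t,s)$, define
$$\Lambda(t,s)\rho=\operatorname{Tr}_{ph}\big[V(P_\Omega\otimes\rho)V^*\big],\qquad\Lambda^F(t,s)\rho=\operatorname{Tr}_{ph}\big[\Phi_h(e^{it\omega}F)V(P_\Omega\otimes\rho)V^*\big].$$
Then $\|\Lambda(t,s)\|\le1$, and
$$\operatorname{tr}(A_S\rho)=\operatorname{tr}\big(S(t)\Lambda(t,0)\rho\big),\qquad\operatorname{tr}(A_{F,S}\rho)=\operatorname{tr}\big(S(t)\Lambda^F(t,0)\rho\big).\tag{7}$$

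Introduce the vertices
$$\mathcal A_a(v)\rho=-i[\sigma_a(v),\rho],\qquad\mathcal B_F(v,u)\rho=-i\sum_a\Big(\kappa_{F,a}(v-u)\sigma_a(u)\rho-\overline{\kappa_{F,a}(v-u)}\,\rho\,\sigma_a(u)\Big).$$
They satisfy $\|\mathcal A_a\|\le2$ and $\|\mathcal B_F(v,u)\|\le c_F(v-u)$. Photon operators can be moved cyclically under the partial trace, so
$$\partial_t\Lambda(t,s)=\sum_a\mathcal A_a(t)\Lambda^{g_a}(t,s).\tag{8}$$

A *chord* is an interval $(u,v)$. A *diagram* $\pi$ in $(s,t)$ is a finite set of chords with distinct endpoints in $(s,t)$. Diagrams with $n$ chords carry the measure $d\pi=\frac1{n!}\prod du_i\,dv_i$.

The weight $w(\pi)$ is defined as follows. Give each chord a label $a$, and place $\mathcal A_a(v)$ at $v$ and $\mathcal B_{g_a}(v,u)$ at $u$. Compose all vertices, with later times to the left, and sum over the labels. The empty diagram has weight $1$.

A *rooted diagram* has one additional chord, the root $(u,t)$, integrated with $du$. The root carries only the vertex $\mathcal B_F(t,u)$, placed at $u$. In either case $|\pi|$ counts all the chords.

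**Lemma 5.** We have
$$\Lambda(t,s)=\int h^{|\pi|}w(\pi)\,d\pi,\qquad\Lambda^F(t,s)=\int_{\rm rooted}h^{|\pi|}w(\pi)\,d\pi,$$
and both integrals converge absolutely.

*Proof.* Multiply the Dyson series of $V$ and $V^*$ and order all the times. Each time contributes a left multiplication with factor $-i$ or a right multiplication with factor $i$. Now apply Wick's theorem.

A pair $u<v$ with field labels $a'$ and $a$ gives $h\kappa_{aa'}(v-u)$ if the earlier operator acts on the left. It gives the complex conjugate if the earlier operator acts on the right. Neither value depends on the side of the later operator. Summing over the sides gives $\mathcal A_a$ and $\mathcal B_{g_a}$. The pair containing $\Phi_h(e^{it\omega}F)$ is the root.

Finally, $\|w(\pi)\|\le\prod c(v_i-u_i)$, with $c_F$ in place of $c$ for the root. The integral of this product over diagrams with $j$ chords is at most $(m_0(t-s))^j/j!$. A root contributes the further factor $\mu_F(t-s)$. ∎

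**Proof of the expansions and bounds in Theorem 1.** Insert Lemma 5 in (7) and collect powers of $h$. Expand each vertex into left and right multiplications. A diagram then contributes to the symbol a linear combination of matrices $Y_2^*SY_1$. Each $Y_i$ has the form
$$U(t,t_n)\,\sigma_{a_n}\,U(t_n,t_{n-1})\cdots\sigma_{a_1}\,U(t_1,0),\qquad U(v,u)=U(v)U(u)^{-1},$$
with $0<t_1<\dots<t_n<t$. The scalar coefficients do not depend on $X$. Their moduli sum to at most the product of the functions $c$ and $c_F$ above.

Since $H_X$ is affine in $X$ and $U$ is unitary, the iterated Duhamel formula gives
$$\|d^kU(v,u)(\xi_1,\dots,\xi_k)\|\le\prod_i\int_u^v\|H'_{\xi_i}(s)\|\,ds .$$
The intervals occurring in $Y_1$ partition $(0,t)$, and so do those in $Y_2$. By the Leibniz rule and Cauchy–Schwarz,
$$\|d^k(Y_2^*SY_1)(\xi_1,\dots,\xi_k)\|\le\|S\|\prod_i\Big(2\int_0^t\|H'_{\xi_i}(s)\|\,ds\Big)\le\|S\|\prod_i\big(4Q_t(\xi_i)\big)^{1/2}.$$
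Integration over diagrams gives both bounds. The limit (3) is proved in Section 7. ∎

## 3. Connected diagrams

Two chords *cross* if exactly one endpoint of each lies inside the other. A rooted diagram is *connected* if its crossing graph is connected.

Fix $t_*\in(0,\infty]$. Let $\mathcal Y$ be the Banach space of bounded Borel functions $Y(t,s)$, $0\le s\le t\le t_*$, with values in the linear maps on spin matrices and with the supremum norm.

Consider a connected rooted diagram with $n$ chords. Let $t_1<\dots<t_{2n}=t$ be its endpoints and $\mathcal V_1,\dots,\mathcal V_{2n-1}$ its vertices. Integrating over all such diagrams in $(s,t)$, set
$$T_n^F(Y)(t,s)=\int\sum_{\rm labels}Y(t_{2n},t_{2n-1})\,\mathcal V_{2n-1}\cdots Y(t_2,t_1)\,\mathcal V_1\,Y(t_1,s)\,d\pi,$$
$$T_n(Y)(t,s)=\sum_a\mathcal A_a(t)\,T_n^{g_a}(Y)(t,s).$$

**Lemma 6.** We have
$$\|T_n^F(Y)(t,s)\|\le\mu_F(t-s)(2em_1)^{n-1}\|Y\|^{2n},\qquad\|T_n(Y)\|\le m_0(2em_1)^{n-1}\|Y\|^{2n}.\tag{9}$$
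The corresponding bounds hold for the underlying $2n$-linear maps. If $2em_1h<1$, then
$$\Lambda^F=\sum_{n\ge1}h^nT_n^F(\Lambda),\qquad\partial_t\Lambda=\sum_{n\ge1}h^nT_n(\Lambda).\tag{10}$$

*Proof.* For any point $x$ we have $\iint_{u<x<v}c(v-u)\,du\,dv=m_1$. A chord that crosses a given chord contains one of its two endpoints. So the integral of $c$ over all chords crossing a given chord is at most $2m_1$, whatever the length of that chord.

Number the $n-1$ chords other than the root. Bound the indicator of connectedness by a sum over spanning trees, each tree requiring that adjacent chords cross. There are $n^{n-2}$ trees. For each tree, integrate out the leaves successively, leaving the root for last. This gives
$$\int_{\text{connected},\,|\pi|=n}c_F(t-u)\prod_{i=1}^{n-1}c(v_i-u_i)\,d\pi\le\mu_F(t-s)\,\frac{n^{n-2}}{(n-1)!}\,(2m_1)^{n-1}.$$
Now (9) follows from $n^{n-2}/(n-1)!\le e^{n-1}$ and $2\sum_a\mu_{g_a}(\infty)=m_0$.

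For (10), take any rooted diagram. Let $\pi_0$ be the connected component of the root, and let $(u',v')$ be a chord outside $\pi_0$. Each chord of $\pi_0$ has either both endpoints or no endpoint in $(u',v')$. Chords of these two kinds cannot cross each other, and the root is of the second kind. By connectedness, every chord of $\pi_0$ is of the second kind.

Hence each chord outside $\pi_0$ lies in one of the gaps $(s,t_1),(t_1,t_2),\dots$ of $\pi_0$. Conversely, arbitrary diagrams can be placed in these gaps without changing the component of the root. The measure factorizes accordingly. By Lemma 5, the integral over the diagrams in a gap is $\Lambda$ for that gap. Absolute convergence justifies this regrouping, and proves the first identity. The second follows from (8). ∎

## 4. Expansion around the damped Bloch equation

Put $\mathcal K_{t,u}(Z)=\sum_a\mathcal A_a(t)\,Z\,\mathcal B_{g_a}(t,u)$, so that $\|\mathcal K_{t,u}(Z)\|\le c(t-u)\|Z\|$. Then
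$$L(t)=\int_0^t\mathcal K_{t,u}(1)\,du,\qquad T_1(Y)(t,s)=\int_s^t\mathcal K_{t,u}(Y(t,u))\,Y(u,s)\,du .$$
Define
$$L^-(t,s)=\int_0^s\mathcal K_{t,u}(1)\,du,$$
$$\mathcal W(Y,Z)(t,s)=\int_s^tdu\int_u^tdr\,\Big[\mathcal K_{t,u}(Z(r,u))\,Y(u,s)-\mathcal K_{t,u}(1)\,Z(r,s)\Big].$$
These satisfy
$$\|L(t)\|\le m_0,\qquad\int_s^\infty\|L^-(t,s)\|\,dt\le m_1,\qquad\|\mathcal W(Y,Z)\|\le m_1(1+\|Y\|)\|Z\|.\tag{11}$$

Write $\Lambda(t,u)-1$ and $\Lambda(t,s)-\Lambda(u,s)$ as integrals of the derivative in the first variable. This gives
$$T_1(\Lambda)=(L-L^-)\Lambda+\mathcal W(\Lambda,\partial_t\Lambda).$$
Substitute (10) for the last derivative, and set
$$\mathcal E_n(Y)=\mathcal W(Y,T_n(Y))+T_{n+1}(Y).$$
We obtain
$$\partial_t\Lambda=hL\Lambda-hL^-\Lambda+\sum_{n\ge1}h^{n+1}\mathcal E_n(\Lambda).$$
Duhamel's formula turns this into the closed equation
$$\Lambda=P+\sum_{n\ge1}h^n\mathcal N_n(\Lambda),\tag{12}$$
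where
$$\mathcal N_n(Y)(t,s)=h\int_s^tP(t,r)\,\mathcal E_n(Y)(r,s)\,dr-\delta_{n1}\int_s^tP(t,r)\,L^-(r,s)\,Y(r,s)\,dr .$$

We use two properties of $\mathcal E_n$. First, by (9) and (11), it is a sum of three multilinear terms of degree at most $2n+2$, each of norm at most $m_0(2em_1)^n$. Second, its values have traceless range, because the leftmost factor is a commutator.

**The coefficients.** Let $[z^k]$ denote the coefficient of $z^k$. Set $P_0=P$ and, for $j\ge1$,
$$P_j=\sum_{n=1}^j[z^{j-n}]\,\mathcal N_n\Big(\sum_{i<j}z^iP_i\Big),\qquad P_j^F=\sum_{n=1}^j[z^{j-n}]\,T^F_n\Big(\sum_{i<j}z^iP_i\Big).\tag{13}$$
For example, $P_1=\mathcal N_1(P)$ and $P_1^F=T_1^F(P)$. Define $D_S^{[j]}$ and $D_{F,S}^{[j]}$ by replacing $\Lambda,\Lambda^F$ with $P_j,P_j^F$ in (7). These definitions do not depend on $t_*$.

**Proposition 7.** Let $p,\Theta\ge1$. Suppose that for $0\le s\le t\le t_*$
$$\|P(t,s)\|\le p,\qquad h\int_s^t\|P(t,r)\|_0\,dr\le\Theta.\tag{14}$$
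There is $K_1=K_1(p,m_0,m_1)$ such that, with $z_0=(4K_1\Theta)^{-1}$,
$$\|P_j\|\le2p\,z_0^{-j},\qquad\|P_{j+1}^F(t,0)\|\le6p^2\mu_F(t)\,z_0^{-j}.\tag{15}$$
If $h<z_0$, then $\Lambda=\sum_jh^jP_j$ and $\Lambda^F=\sum_jh^jP_j^F$.

*Proof.* By (11), (14) and the two properties of $\mathcal E_n$, we can choose $K_1\ge8em_1p^2$ so that, on the ball $\|Y\|\le2p$, both the supremum and the Lipschitz constant of $\mathcal N_n$ are at most $\Theta K_1^n$.

For complex $|z|<z_0$ we have $\sum_n|z|^n\Theta K_1^n\le\frac13$. Hence
$$Y\mapsto P+\sum_{n\ge1}z^n\mathcal N_n(Y)$$
maps the ball into itself and is a contraction. Here $h$ is held fixed inside $P$ and $\mathcal N_n$. The fixed point $Y(z)$ is a uniform limit of holomorphic iterates, so it is holomorphic. Its Taylor coefficients obey (13). Cauchy's inequality gives the first bound.

By (9), the function $\sum_nz^nT_n^F(Y(z))(t,0)$ is holomorphic and bounded by $6p^2\mu_F(t)|z|$. Its coefficients are the $P_j^F(t,0)$, which gives the second bound.

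If $h<z_0$, then $\Lambda$ lies in the ball and solves (12). Therefore $\Lambda=Y(h)$. The formula for $\Lambda^F$ follows from (10). ∎

**Proof of Theorem 2.** Let $h\le1$ and $4em_1h\le1$. For $t-s\le1/h$ we have $\|P(t,s)\|\le e^{m_0}$. Since $\|\Lambda\|\le1$, equation (12) then gives $\|\Lambda(t,s)-P(t,s)\|\le Ch$. So in fact $\|P(t,s)\|\le1+Ch$ on such intervals. Composing them,
$$\|P(t,s)\|\le(1+Ch)^{1+h(t-s)}\le e^{2C}=:p\qquad\text{for }t-s\le h^{-2}.$$
Apply Proposition 7 with $t_*=t$ and $\Theta=p(1+ht)$. For $K$ large, the condition $\varepsilon\le\frac12$ implies the restrictions on $h$ above, as well as $t\le h^{-2}$ and $h/z_0\le\varepsilon$. ∎

## 5. The damped Bloch flow is contractive

**Proposition 8.** Let the $x_\lambda$ be distinct and let $\mathcal X$ be radiating. There are $C,\gamma,h_0>0$ such that
$$\|P(t,s)\|_0\le Ce^{-\gamma h(t-s)}\qquad(X\in\mathcal X,\ 0<h\le h_0,\ 0\le s\le t).$$

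We need two lemmas. Write $\kappa_{aa'}(t)=\int_0^\infty e^{-irt}J_{aa'}(r)\,dr$, where
$$J_{aa'}(r)=\frac{r^2}2\int_{\mathbb S^2}\overline{g_a(r\theta)}\cdot g_{a'}(r\theta)\,d\theta .$$
The matrix $J(r)$ is continuous in $r$ and positive semidefinite.

**Lemma 9.** If the $x_\lambda$ are distinct, $r>0$ and $\chi(r)\ne0$, then $J(r)$ is positive definite.

*Proof.* A null vector gives $v_\lambda\in\mathbb C^3$, not all zero, with
$$\sum_\lambda e^{-ir\theta\cdot x_\lambda}\,\theta\times v_\lambda=0\qquad(\theta\in\mathbb S^2).$$
Choose a unit vector $\mathbf e$ for which the numbers $\mathbf e\cdot x_\lambda$ are distinct. Let $\lambda$ maximize $\mathbf e\cdot x_\lambda$ among the indices with $v_\lambda\neq0$.

Take a unit vector $\mathbf e'\perp\mathbf e$ and put $\theta=\pm\mathbf e'\cos\phi+\mathbf e\sin\phi$. The identity extends analytically to $\phi=iy$. Divide it by $e^{-ir\theta\cdot x_\lambda}\cosh y$ and let $y\to+\infty$. This gives $(\pm\mathbf e'+i\mathbf e)\times v_\lambda=0$ for both signs. Hence $v_\lambda=0$, a contradiction. ∎

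Fix $\delta',K'>0$. Consider generators
$$\mathcal L\rho=G\rho+\rho G^*+\Psi(\rho),\qquad\Psi(\rho)=\Psi'(\rho)+\sum_\lambda\sum_{n,n'=1}^3\Xi^\lambda_{nn'}\,\sigma_{\lambda n}\,\rho\,\sigma_{\lambda n'},\tag{16}$$
subject to the following conditions:

- $\operatorname{tr}\mathcal L\rho=0$ for all $\rho$, and $\Psi'$ preserves positivity;
- $\Xi^\lambda\ge0$, and $v_1\cdot\Xi^\lambda v_1+v_2\cdot\Xi^\lambda v_2\ge\delta'$ for all orthonormal $v_1,v_2\in\mathbb R^3$;
- $G$, $\Psi'$ and the $\Xi^\lambda$ have norm at most $K'$.

The admissible tuples $(G,\Psi',\Xi^1,\dots,\Xi^N)$ form a compact convex set $\mathcal C$.

**Lemma 10.** There is $q<1$ with the following property. For every measurable path $[0,1]\to\mathcal C$, the propagator $\Pi$ of $\mathcal L(\tau)$ from $0$ to $1$ satisfies $\|\Pi\Delta\|_1\le q\|\Delta\|_1$ for all traceless Hermitian $\Delta$.

*Proof.* Let $\dot Z=GZ$ with $Z(0)=1$. Expanding in $\Psi$ around the flow $\rho\mapsto Z\rho Z^*$ shows that the propagators preserve positivity. They also preserve the trace. So they do not increase the trace norm of Hermitian matrices.

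*Reduction to one path.* The paths form a weakly sequentially compact subset of $L^2$. If a sequence of paths converges weakly, its propagators are uniformly Lipschitz in time. Any uniform limit of these propagators solves the integral equation of the limit path. So $\Pi$ depends continuously on the path in the weak topology, and the worst contraction factor $q\le1$ is attained.

Suppose $q=1$. Then there are a path and two evolving density matrices with $\|\rho_1(1)-\rho_2(1)\|_1=2$. By monotonicity their distance is $2$ at all times. Thus their ranges are orthogonal for all $\tau\in[0,1]$.

*Invariance of the ranges.* Put $\tilde\rho_i=Z^{-1}\rho_i(Z^*)^{-1}$. Its derivative is $Z^{-1}\Psi(\rho_i)(Z^*)^{-1}\ge0$. Hence $\ker\tilde\rho_i$ decreases with time, and both kernels are constant on some open interval. Fix a time $\tau$ in this interval at which both differential equations hold.

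Let $\psi\in\ker\rho_i(\tau)$. The quadratic form of $\tilde\rho_i$ at the fixed vector $Z(\tau)^*\psi$ vanishes near $\tau$. Differentiating it gives
$$\langle\psi,\Psi(\rho_i(\tau))\psi\rangle=0.\tag{17}$$

For each $\lambda$, the range of $\Xi^\lambda(\tau)$ contains a vector $y$ whose real and imaginary parts are linearly independent. Otherwise this complex subspace would lie in $\mathbb Cv$ for a real vector $v$, and $v_1,v_2\perp v$ would violate the lower bound.

Put $l_\lambda=\sum_ny_n\sigma_{\lambda n}$. Since $\Xi^\lambda\ge\epsilon\,yy^*$ for some $\epsilon>0$, we have $\Psi(\rho_i)\ge\epsilon\,l_\lambda\rho_il_\lambda^*$. By (17), $l_\lambda^*$ preserves $\ker\rho_i(\tau)$. So $l_\lambda$ preserves $\operatorname{ran}\rho_i(\tau)$.

*Contradiction.* The $l_\lambda$ commute, so they have a joint eigenvector in each of the two ranges. As a $2\times2$ matrix, $l_\lambda$ is not normal, because
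$$[l_\lambda,l_\lambda^*]=4(\operatorname{Re}y\times\operatorname{Im}y)\cdot\sigma_\lambda\neq0.$$
Its eigenspaces are therefore lines, and no two of its eigenvectors are orthogonal. The joint eigenvectors are thus tensor products, and no two of them are orthogonal. This contradicts the orthogonality of the ranges. ∎

**Proof of Proposition 8.** For an interval $I$ with $|I|\ge\tau_0$, put
$$\mathcal L_I=\frac1{|I|}\iint_{u<t,\ u,t\in I}\mathcal K_{t,u}(1)\,du\,dt .$$
Expand the commutator in (4) and use $\overline{\kappa_{aa'}(t)}=\kappa_{a'a}(-t)$. This gives $\mathcal L_I\rho=G\rho+\rho G^*+\Psi(\rho)$, with
$$G=-\frac1{|I|}\iint_{u<t}\sum_{a,a'}\kappa_{aa'}(t-u)\,\sigma_a(t)\sigma_{a'}(u)\,du\,dt,$$
$$\Psi(\rho)=\frac1{|I|}\iint_{I^2}\sum_{a,a'}\kappa_{aa'}(t-u)\,\sigma_{a'}(u)\rho\,\sigma_a(t)\,du\,dt=\frac1{|I|}\int_0^\infty\sum_{a,a'}J_{aa'}(r)\,\hat\sigma_{a'}(r)\rho\,\hat\sigma_a(r)^*\,dr .$$
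The norms of $\mathcal L_I$, $G$ and $\Psi$ are at most $m_0$.

Let $\Sigma=\{r>0:r^3|\chi(r)|^2\ge\delta/(8\pi)\}$. This set is compact, so Lemma 9 gives $J\ge j_0>0$ on $\Sigma$. Split $J=(J-j_01_\Sigma)+j_01_\Sigma$. The first part defines a positivity preserving map $\Psi'$. The second part has the form in (16), with
$$\Xi^\lambda_{nn'}=\frac{j_0}{|I|}\int_\Sigma\sum_m\hat R^\lambda_{mn}(r)\overline{\hat R^\lambda_{mn'}(r)}\,dr,\qquad\operatorname{tr}\Xi^\lambda\le6\pi j_0 .$$
By Plancherel's theorem, the complement of $\Sigma$ contributes at most $\delta|I|/2$ to (6). Taking $f_i=R^\lambda v_i$, we get
$$\sum_{i=1}^2v_i\cdot\Xi^\lambda v_i=\frac{j_0}{|I|}\sum_{i=1}^2\int_\Sigma|\hat f_i|^2\,dr\ge\frac{j_0\delta}{2\max_{r>0}r^3|\chi(r)|^2}.$$
So all the $\mathcal L_I$ come from one set $\mathcal C$, independent of $I$ and $X$.

Now split $[s,s+1/h]$ into $n=\lfloor h^{-1/2}\rfloor$ equal intervals $I_1,\dots,I_n$. For small $h$ their length $1/(hn)$ exceeds $\tau_0$. By (11),
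$$\Big\|h\int_{I_k}L(t)\,dt-\frac1n\mathcal L_{I_k}\Big\|\le hm_1 .$$
So the propagator $P$ across $I_k$ differs from $e^{\mathcal L_{I_k}/n}$ by $O(h+n^{-2})=O(h)$. Both have norm at most $e^{m_0/n}$. Telescoping gives
$$P(s+1/h,s)=e^{\mathcal L_{I_n}/n}\cdots e^{\mathcal L_{I_1}/n}+O(h^{1/2}).$$
By Lemma 10, for small $h$ this map contracts traceless Hermitian matrices by the factor $(1+q)/2$, uniformly in $s$ and $X$. Since $P$ preserves the trace and Hermiticity, we can iterate. Splitting a traceless matrix into its Hermitian and anti-Hermitian parts finishes the proof. ∎

## 6. Proof of Theorem 3

**Convergence.** We have $P(t,s)=1+h\int_s^tP(t,r)L(r)\,dr$, and $L(r)$ has traceless range. So Proposition 8 gives (14) with $t_*=\infty$, and with $p,\Theta$ independent of $h\le h_0$ and $X\in\mathcal X$. Proposition 7 and (7) prove (i) for $k=0$.

**Derivatives.** Fix $t$, $k\ge1$ and $\xi_1,\dots,\xi_k$. Replace $H_X$ by $H_X+\sum_i\zeta_iH'_{\xi_i}$, where $\zeta\in\mathbb C^k$ satisfies
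$$|\zeta_i|\,Q_t(\xi_i)^{1/2}<\epsilon/k .$$
Let $U_\zeta$ be the resulting propagator. The perturbation has norm at most $\epsilon$ in $L^1(0,t)$. So on $[0,t]$, both $U^{-1}U_\zeta$ and its inverse are within $e^\epsilon-1$ of the identity.

Define the vertices, $L^\zeta$, $P^\zeta$ and the coefficients by the same formulas as before, with $S(u)=U_\zeta(u)^{-1}SU_\zeta(u)$. All of them are holomorphic in $\zeta$. The map $L^\zeta$ has traceless range, and $\|L^\zeta-L\|\le C\epsilon$ on $[0,t]$. For a small fixed $\epsilon$, Duhamel's formula and Gronwall's lemma give
$$\|P^\zeta(v,u)\|_0\le Ce^{-\gamma h(v-u)/2}\qquad(0\le u\le v\le t).$$
Hence (14) holds on $[0,t]$, with constants independent of $t,k,\zeta,X,h$.

The proof of (15) used only (14), the norm bounds on the vertices, and the traceless range of $\mathcal A_a$. So (15) holds on the whole polydisc, with larger constants. For small $h$, the series (5) therefore converge uniformly on the polydisc. For real $\zeta$, Proposition 7 identifies their sums with the symbols at $X+\sum\zeta_i\xi_i$. Cauchy's inequality for $\partial_{\zeta_1}\cdots\partial_{\zeta_k}$ at $0$ costs the factor
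$$(k/\epsilon)^k\prod_iQ_t(\xi_i)^{1/2}\le(e/\epsilon)^kk!\prod_iQ_t(\xi_i)^{1/2}.$$
This proves (i).

**Loss of memory.** Let $\Delta$ be traceless and $h\le1$. Put $\varpi(t)=1+ht$ and, for finite $t_*$,
$$\eta=\sup_{t\le t_*}\varpi(t)\|\Lambda(t,0)\Delta\|_1 .$$
The chords of a connected diagram cover $(t_1,t)$, so
$$\varpi(t)\le\varpi(t_1)\prod_{(u,v)\in\pi}(1+v-u).$$
Repeat the proof of (9) with $c(r)$ replaced by $(1+r)c(r)$. This is allowed because $m_2<\infty$. It gives $\varpi(t)\|T_n(\Lambda)(t,0)\Delta\|_1\le C^n\eta$. The inequality $\varpi(t)\le\varpi(u)(1+t-u)$, used inside $\mathcal W$, gives the same kind of bound for $\mathcal E_n(\Lambda)(t,0)\Delta$.

Proposition 8 implies
$$\varpi(t)\|P(t,r)\|_0\le C\varpi(r)e^{-\gamma h(t-r)/2}.$$
Since $L^-(r,0)=0$, equation (12) yields $\eta\le C\|\Delta\|_1+Ch\eta$ for small $h$. Thus $\eta\le2C\|\Delta\|_1$, independently of $t_*$. Taking $\Delta=\rho-2^{-N}\operatorname{tr}\rho$ in (7) gives the estimate in (ii).

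**The limit.** Let $\mathcal U(t)\rho=U(t)\rho U(t)^*$ and $\tilde Y(t,s)=\mathcal U(t)Y(t,s)\mathcal U(s)^{-1}$. Call a family $Y$, indexed by $X\in\mathcal X$, *settled* if $\tilde Y(t,0)$ and each $\tilde Y(t,t-\tau)$ have limits as $t\to\infty$ that do not depend on $X$. Uniform limits of settled families are settled.

By the Riemann–Lebesgue lemma, $b_\lambda(t)\to\beta$. Hence $\mathcal U(t)\mathcal U(t-\tau)^{-1}$ has a limit independent of $X$. By dominated convergence, the generator of $\tilde P$ also has such a limit, say $\mathcal L_\infty$. So $\tilde P(t,t-\tau)\to e^{\tau\mathcal L_\infty}$. Moreover, by Proposition 8,
$$\tilde P(t,0)-\tilde P(t,t-\tau)=\tilde P(t,t-\tau)\big(\tilde P(t-\tau,0)-1\big)=O(e^{-\gamma h\tau}).$$
Therefore $\tilde P(t,0)$ converges to $\lim_{\tau\to\infty}e^{\tau\mathcal L_\infty}$, and $P$ is settled.

Let $Y$ be settled. In $\widetilde{\mathcal N_n(Y)}(t,s)$, with $s=0$ or $s=t-\tau$, measure all integration times backwards from $t$. After conjugation, the vertices involve only the constant matrices $\sigma_a$ and time differences. Every other factor has a limit independent of $X$. Proposition 8 and the proofs of (9) and (11) give an integrable majorant. So $\mathcal N_n(Y)$ is settled.

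It follows that all iterates of (12), starting from $P$, are settled. So is their uniform limit $\Lambda$. Thus $\tilde\Lambda(t,0)$ converges. By the loss of memory, its limit has the form $\rho\mapsto(\operatorname{tr}\rho)\rho_h$. With (7), this proves (ii). ∎

## 7. Radiating sets and sharpness

**Proof of Proposition 4(a).** Choose axes with $\beta=|\beta|e_3$. Choose $\eta\in(0,\nu)$ such that $\chi\neq0$ on $[\nu-\eta,\nu+\eta]$. For a real unit solution $f$ of (1), put $\zeta=f\cdot(e_1-ie_2)$. Then
$$\dot\zeta=-i\nu\zeta+y,\qquad|y|\le2|b_\lambda-\beta| .$$
Integration by parts gives $|r-\nu|\,|\hat\zeta(r)|\le2+|\hat y(r)|$. By Plancherel's theorem,
$$\int_{|r-\nu|>\eta}|\hat\zeta|^2\,dr\le\frac{16}\eta+\frac{16\pi}{\eta^2}\big(M_0+\epsilon_0|I|\big).$$
For an orthonormal pair we have $|\zeta_1|^2+|\zeta_2|^2\ge1$, so $\sum_i\int_{\mathbb R}|\hat\zeta_i|^2\ge2\pi|I|$. Take $\epsilon_0=\eta^2/32$. Since $|\hat\zeta_i|^2\le2|\hat f_i|^2$, we get
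$$2\sum_i\int_{|r-\nu|\le\eta}|\hat f_i|^2\,dr\ge\pi|I|-C .$$
This implies (6). ∎

**Proof of Proposition 4(b).** Put $y_i=\dot f_i$. Then $|y_i|\le2M_0$, $|\dot y_i|\le2M_0+4M_0^2$, and $|y_1|^2+|y_2|^2\ge4|b_\lambda|^2$. Hence
$$\sum_i\int_{\mathbb R}|\hat y_i|^2\,dr\ge8\pi(\delta_0|I|-M_0).$$
Integration by parts gives
$$|\hat y_i|\le2+|r||\hat f_i|,\qquad|r||\hat y_i|\le4M_0+\big|\widehat{\dot y_i}\big| .$$
For $|I|\ge1$ and $r_1\le1\le r_2$, Plancherel's theorem therefore yields
$$\sum_i\int_{|r|\notin[r_1,r_2]}|\hat y_i|^2\,dr\le C(r_1+r_2^{-1})|I| .$$
Fix $r_1>0$ and $r_2$ so that this is at most $4\pi\delta_0|I|$. The functions $|\hat y_i|$ are even, so
$$\sum_i\int_{r_1}^{r_2}\big(8+2r_2^2|\hat f_i|^2\big)dr\ge\sum_i\int_{r_1}^{r_2}|\hat y_i|^2\,dr\ge2\pi\delta_0|I|-4\pi M_0 .$$
Since $r^3|\chi(r)|^2$ has a positive minimum on $[r_1,r_2]$, this implies (6). ∎

**One spin.** For $N=1$ we have $\kappa_{mn}=\delta_{mn}\kappa$, with $\kappa=\varphi/(6\pi^2)$. For a density matrix $\rho$, write $\tilde P(t,0)\rho=\frac12(1+\mathbf s(t)\cdot\sigma)$. The Pauli relations turn (4) into the damped Bloch equation
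$$\dot{\mathbf s}=2b\times\mathbf s+4h\int_0^t\Big[\operatorname{Re}\kappa(t-u)\,(O-\operatorname{tr}O)\,\mathbf s(t)+\operatorname{Im}\kappa(t-u)\sum_me_m\times Oe_m\Big]du,$$
where $O=R(t)R(u)^{-1}$.

**Proof of (3).** Let $X=0$ and $\beta=|\beta|e_3$. Then $O$ is the rotation about $e_3$ through the angle $\nu(t-u)$, and
$$\dot{\mathbf s}_3=-8h\,\mathbf s_3\int_0^t\operatorname{Re}\kappa(\tau)\cos\nu\tau\,d\tau+8h\int_0^t\operatorname{Im}\kappa(\tau)\sin\nu\tau\,d\tau .$$
By Fourier inversion, the two integrals equal $\Gamma/8$ and $-\Gamma/8$, up to errors $O((1+t)^{-3})$. These errors are integrable, so uniformly in $t$
$$\mathbf s_3(t)+1=e^{-h\Gamma t}(\mathbf s_3(0)+1)+O(h).$$
Theorem 2 now gives, for each fixed $\tau>0$,
$$\lim_{t\to\infty}A_{\sigma_3}(t,0,\tau/t)=e^{-\Gamma\tau}(\sigma_3+1)-1.\tag{18}$$
By the bounds in Theorem 1, the functions $\tau\mapsto\sum_j\tau^jt^{-j}A^{[j]}_{\sigma_3}(t,0)$ are entire and bounded by $e^{m_0|\tau|}$. By Vitali's theorem they converge locally uniformly, so their Taylor coefficients converge. This is (3). ∎

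Formula (18) has two further consequences. Under (FGR), its right side is not a polynomial in $\tau$. So no fixed truncation of the series of [1] has error $o(1)$ on an interval $[0,\tau/h]$. If (FGR) fails, the same computation gives (18) with $\Gamma=0$, and the estimate in Theorem 3(ii) is false at $X=0$.
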